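\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=.9in,letterpaper]{geometry}
\usepackage{enumerate}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On the Comparison of Sections and Projections of Convex Bodies in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K,L$ be convex bodies in $\R^n$, with $K$ centered, such that $|K\cap H|\le |L|H|$ for all $m$-dimensional subspaces $H$. For hyperplanes, Hosle bounded $|K|/|L|$ first by the ratio $R/r$ of the circumradius of $K$ to the inradius of $L$, and recently by $C\sqrt n$. We find the optimal order for every $m$. In codimension $k=n-m\le n/2$ we prove $|K|\le \min(R/r,C\sqrt{n/k})^k|L|$, which is sharp in $n$, $k$ and $R/r$ simultaneously. For $m\le n/2$ the sharp bound is $|K|\le (Cn/m)^n|L|$. For $m=1$ and origin-symmetric bodies the best constant is exactly $n!$. We also extend the $C\sqrt n$ bound for hyperplanes to even log-concave measures.
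\end{abstract}
\maketitle

\section{Introduction}

A recurring task in geometric tomography is to decide which of two convex bodies is larger when only their sections or projections are known. The Busemann-Petty problem asks whether an origin-symmetric convex body $K$ whose central hyperplane sections are smaller than those of another such body $L$ must satisfy $|K|\le|L|$. This is so precisely when $n\le4$; see Gardner, Koldobsky, and Schlumprecht \cite{GKS} and the references there. Shephard's problem is the same question for projections, and Petty \cite{Petty} and Schneider \cite{Sch67} answered it negatively for $n\ge3$.

Both problems are also understood up to absolute constants. Smaller sections imply $|K|\le C|L|$, by work of Milman and Pajor \cite{MP89} combined with the solution of the slicing problem by Klartag and Lehec \cite{KL}. Smaller projections imply $|K|\le C\sqrt n|L|$, and Ball \cite{BallShadows} showed that this order is attained.

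V. Milman proposed comparing the projections of one body with the sections of the other. Giannopoulos and Koldobsky \cite{GK} settled his question for subspaces of any dimension $m$: if $|K|H|\le|L\cap H|$ for all $m$-dimensional subspaces $H$, then $|K|\le|L|$. Hosle \cite{H1} began the study of the reverse hypothesis, which leads to the following question:

\textit{If $K$ and $L$ are convex bodies in $\R^n$ such that
\begin{equation}\label{hyp}
|K\cap H|\le |L|H|
\end{equation}
for all $m$-dimensional subspaces $H$, how large can $|K|/|L|$ be?}

For $m=n-1$, the main theorem of \cite{H1} gives $|K|\le\frac Rr|L|$ whenever $K\subseteq RB_2^n$ and $rB_2^n\subseteq L$, together with a second bound that also grows with $R/r$. In \cite{H2}, Hosle removed the dependence on the radii. He proved $|K|\le C\sqrt n|L|$ when $K$ is centered, that is, has its barycenter at the origin. This is sharp by Ball's example. For smaller $m$, the only estimate we know of in the literature is \cite[Proposition 3.1]{H1}, which bounds $|K|$ in terms of $R$ and the mean width of $L$.

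Throughout, $n\ge2$, $1\le m\le n-1$, and $k=n-m$ is the codimension. The letters $c,C,c_0,\dots$ denote positive absolute constants.

\subsection{Reversal of Milman's Question in Every Dimension}
Our main result answers the question for all $m$.

\begin{theorem}\label{main}
Let $K,L$ be convex bodies in $\R^n$, with $K$ centered, such that \eqref{hyp} holds for all $m$-dimensional subspaces $H$.
\begin{enumerate}[(a)]
\item If $m\ge n/2$, then $|K|\le\big(C\sqrt{n/k}\big)^k|L|$. If moreover $K\subseteq RB_2^n$ and $rB_2^n\subseteq L$, then
\[
|K|\le\min\left(\frac Rr,\;C\sqrt{\frac nk}\right)^k|L|.
\]
\item If $m\le n/2$, then
\[
|K|\le\left(\frac{Cn}{m}\right)^n|L|.
\]
\item If $m=1$ and $K,L$ are origin-symmetric, then $|K|\le n!\,|L|$.
\end{enumerate}
\end{theorem}

All three estimates are optimal: the first two up to the value of $C$, and the third exactly.

\begin{theorem}\label{sharp}
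\begin{enumerate}[(a)]
\item If $m\ge n/2$ and $t\ge1$, there exist radii $R,r$ with $R/r\le t$ and an origin-symmetric convex body $L\supseteq rB_2^n$ such that $K=RB_2^n$ and $L$ satisfy \eqref{hyp} for all $m$-dimensional $H$, and
\[
|K|\ge c^k\min\left(t,\sqrt{\frac nk}\right)^k|L|.
\]
\item For every $m$ and $\varepsilon\in(0,1)$, there exist origin-symmetric convex bodies $K,L$ that satisfy \eqref{hyp} for all $m$-dimensional $H$, with
\[
\frac{|K|}{|L|}\ge(1-\varepsilon)\frac{n!}{(m!)^{n/m}}\ge(1-\varepsilon)\left(\frac{n}{em}\right)^n.
\]
\end{enumerate}
\end{theorem}

Thus, if $\Gamma_{n,m}$ is the supremum of $|K|/|L|$ under the assumptions of Theorem \ref{main}, then
\[
\Gamma_{n,m}^{1/n}\asymp\frac nm\quad\text{for }m\le\frac n2,
\qquad\qquad
\Gamma_{n,n-k}^{1/k}\asymp\sqrt{\frac nk}\quad\text{for }k\le\frac n2.
\]
For $k=1$, Theorem \ref{main}a recovers the bounds $R/r$ and $C\sqrt n$ of \cite{H1,H2}, and Theorem \ref{sharp}a shows that their minimum has the right order for every value of $R/r$. We do not determine the exact constant for $m\ge2$, nor the optimal dependence on $R/r$ for $m<n/2$.

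\begin{remark}
For small $m$ the mixed problem behaves very differently from the classical ones. If $|K|H|\le|L|H|$ for all $m$-dimensional $H$, then $|K|^{1/n}\le C(\log n)|L|^{1/n}$ by \cite{GK}, whereas \eqref{hyp} allows a factor of order $n/m$. Also, the sharp bounds cannot be reached by applying the hyperplane theorem one dimension at a time. For symmetric bodies that procedure gives the factor $\prod_{j=m+1}^n(C\sqrt j)^{n/j}$, which for $m=n/2$ is at least $n^{cn}$ instead of $C^n$.
\end{remark}

The proofs of Theorem \ref{main}a and \ref{main}b follow the scheme of \cite{H2}: the sections of $K$ and the projections of $L$ are each compared with those of an ellipsoid, and then the two ellipsoids are compared. In \cite{H2} the ellipsoid attached to $L$ comes from the projection body, which describes only hyperplane projections. We obtain it in any codimension from an estimate on the growth of entropy along the heat flow (Section 3).

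\subsection{Extending the Result to Log-concave Measures}
The main theorem of \cite{H1} has a second part, about a measure $\mu$ with continuous density $g$. Write $\mu_{n-1}(K\cap\theta^\perp)$ for the integral of $g$ over $K\cap\theta^\perp$. Following Livshyts \cite{Liv}, define the $\mu$-projection of $L$ by
\[
P_{\mu,L}(\theta)=\frac n2\int_0^1\mu_1(tL,[-\theta,\theta])\,dt,
\qquad
\mu_1(A,B)=\liminf_{\varepsilon\to0^+}\frac{\mu(A+\varepsilon B)-\mu(A)}{\varepsilon}.
\]
For Lebesgue measure this equals $|L|\theta^\perp|$. Hosle proved that if $L$ is origin-symmetric and $\mu_{n-1}(K\cap\theta^\perp)\le P_{\mu,L}(\theta)$ for all $\theta$, then $\mu(K)\le\frac{n}{n-1}\frac Rr\mu(L)$. For even log-concave measures we remove the radii.

\begin{theorem}\label{measure}
Let $\mu$ be a measure on $\R^n$ with an even, continuous, log-concave density. If $K,L$ are origin-symmetric convex bodies such that
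\[
\mu_{n-1}(K\cap\theta^\perp)\le P_{\mu,L}(\theta)
\]
for all $\theta\in S^{n-1}$, then $\mu(K)\le C\sqrt n\,\mu(L)$.
\end{theorem}

The order $\sqrt n$ is sharp already for Lebesgue measure. Without log-concavity there is no bound in terms of $n$ alone; see Remark \ref{nolc}.

\section{Preliminaries and Technical Lemmas}

\subsection{General Terminology}
We write $|\cdot|$ for volume in the appropriate dimension and for the Euclidean norm, and $\omega_n=|B_2^n|$, so that $\omega_n^{1/n}\asymp n^{-1/2}$. The Grassmannian $G_{n,m}$ carries the Haar probability measure $\nu_{n,m}$. The orthogonal projection onto $H$ is $P_H$, and $L|H=P_HL$. The radial function, Minkowski functional, and polar of $K$ are $\rho_K$, $\norm{\cdot}_K$, and $K^\circ$. Standard facts about convex bodies can be found in \cite{AGM,Schbook}.

We use the slicing theorem of Klartag and Lehec \cite{KL}, which builds on work of Guan \cite{Guan}, in the following form. If a random vector $X$ in $\R^n$ has a density $f$ that is either uniform on a convex body or even and log-concave, then
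\begin{equation}\label{slicing}
(\det\Cov X)^{1/2}\le C^n\norm{f}_\infty^{-1}.
\end{equation}
The second case follows from the first by a theorem of Ball \cite{Ball88}.

\subsection{Entropy and Fisher Information}
Let $V$ be a random vector with density $f$. Its entropy is $h(V)=-\int f\log f$. When $f$ is smooth and positive, its score is $\xi=\nabla\log f$, its Fisher information matrix is $J(V)=\E\,\xi(V)\otimes\xi(V)$, and we put $I(V)=\tr J(V)$. For $T\in GL_n$ we have $J(TV)=T^{-t}J(V)T^{-1}$. The letters $G,G'$ denote standard Gaussian vectors and $G_\Sigma=\Sigma^{1/2}G$. Distinct summands in a sum of random vectors are always independent.

We will work with sums of vectors each of which is Gaussian or uniform on a convex body. Such a sum is log-concave. We call it \emph{regular} if one summand is a nondegenerate Gaussian. Its density is then smooth and positive with Gaussian tails, and its score is Lipschitz. This justifies the integrations by parts below. We need the following classical facts; see \cite{DCT}, and \cite{Mad} for (E2).
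\begin{enumerate}[(E1)]
\item $h(V)\le h(V+W)$ and $h(V)\le\frac12\log\det(2\pi e\Cov V)$. If $V$ takes values in a set $D$, then $h(V)\le\log|D|$.
\item $h(U+V+W)+h(U)\le h(U+V)+h(U+W)$.
\item (de Bruijn) The gradient of $\Sigma\mapsto h(V+G_\Sigma)$ on positive definite matrices is $\frac12J(V+G_\Sigma)$.
\item If $V$ is regular with score $\xi$, then the score of $V+W$, evaluated at $V+W$, is $\E[\xi(V)\mid V+W]$. Consequently
\[
I(V)-I(V+W)=\E\big|\xi(V)-\E[\xi(V)\mid V+W]\big|^2\ge0.
\]
\item (Stam) In $\R^d$, $h(V)\ge\frac d2\log\frac{2\pi ed}{I(V)}$.
\end{enumerate}
If $V$ has mean zero and a log-concave density $f$, then Jensen's inequality gives $\log f(0)\ge\E\log f(V)=-h(V)$. By (E1),
\begin{equation}\label{center}
f(0)\ge\det(2\pi e\Cov V)^{-1/2}.
\end{equation}

\subsection{Volumes of Sections and Projections}
The next two lemmas are routine consequences of known results. We prove them in the Appendix.

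\begin{lemma}\label{iso}
Let $K$ be a centered convex body of volume $1$ in $\R^n$. There are $T_1,T_2\in SL_n$ such that, for all $H\in G_{n,m}$,
\[
\text{(i) }\ |T_1K\cap H|\ge c^k,\qquad
\text{(ii) }\ |T_1K|H|\le(Cn/m)^m,\qquad
\text{(iii) }\ |T_2K\cap H|\ge c^m.
\]
\end{lemma}

\begin{lemma}\label{berwald}
If $X$ is uniform on a convex body $L$ in $\R^n$ and $H\in G_{n,n-k}$, then $|L|H|\le4^ke^{h(P_HX)}$.
\end{lemma}

\subsection{Comparison of Two Positions}
For a positive definite operator $A$, let $A_H$ be the operator $P_HA$ restricted to $H$. The case $m=1$ of the following lemma is Hosle's comparison of ellipsoids \cite{H2}.

\begin{lemma}\label{ell}
For positive definite operators $A,B$ on $\R^n$ and $1\le m\le n-1$, there is $H\in G_{n,m}$ with
\[
(\det A_H\det B_H)^{1/m}\le(\det A\det B)^{1/n}.
\]
\end{lemma}
\begin{proof}
Let $a_1\le\dots\le a_n$ and $b_1\le\dots\le b_n$ be the eigenvalues. Choose $j$ with $a_jb_{n+1-j}\le(\det A\det B)^{1/n}$. The span of the first $j$ eigenvectors of $A$ and the span of the first $n+1-j$ eigenvectors of $B$ share a unit vector $\theta$. Then $\langle A\theta,\theta\rangle\langle B\theta,\theta\rangle\le a_jb_{n+1-j}$, which settles $m=1$.

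Since $\det A_{\theta^\perp}=\langle A^{-1}\theta,\theta\rangle\det A$, the case $m=1$ applied to $A^{-1},B^{-1}$ gives the case $m=n-1$. For smaller $m$, repeat this step inside the hyperplane just found.
\end{proof}

\begin{lemma}\label{compare}
Suppose that $K,L$ satisfy \eqref{hyp} for all $H\in G_{n,m}$. If $S,T\in SL_n$ are such that $|SK\cap H|\ge\alpha$ and $|TL|H|\le\beta$ for all $H\in G_{n,m}$, then $\alpha\le\beta$.
\end{lemma}
\begin{proof}
Let $A=S^tS$ and $B=T^{-1}T^{-t}$. The map $S:H\to SH$ has Jacobian $(\det A_H)^{1/2}$, so $|K\cap H|\ge\alpha(\det A_H)^{-1/2}$. The map $P_HT^{-1}$ sends $TL$ onto $L|H$. It is the orthogonal projection onto $H'=(T(H^\perp))^\perp$, followed by a map $H'\to H$ with Jacobian $(\det B_H)^{1/2}$. Hence $|L|H|\le\beta(\det B_H)^{1/2}$. By \eqref{hyp}, $\alpha\le\beta(\det A_H\det B_H)^{1/2}$ for every $H$, and Lemma \ref{ell} provides an $H$ for which the last factor is at most $1$.
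\end{proof}

\section{Projections of Small Codimension}

This section supplies the position of $L$ that is needed for Theorem \ref{main}a.

\begin{proposition}\label{proj}
Let $L$ be a convex body of volume $1$ in $\R^n$ and let $1\le k\le n-1$. There is $T\in SL_n$ such that $|TL|H|\le\big(C\sqrt{n/k}\big)^k$ for all $H\in G_{n,n-k}$.
\end{proposition}

The case $k=1$ goes back to Ball \cite{BallShadows}. Giannopoulos and Koldobsky \cite{GK} bound such projections by means of Pisier's regular $M$-ellipsoids, but that argument loses a factor $C^n$, and here we can afford only $C^k$.

We will smooth the uniform measure on $L$ so that its entropy grows by at most $k$ and its Fisher information becomes $O(n/k)$ per coordinate. Convolution and Fisher information were recently used in a related way, to prove the reverse Faber-Krahn inequality, by Colbrook and Stepaniants \cite{CS} and by Brazitikos \cite{Bra}. Their results are not needed here.

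Our first lemma says that noise with small Fisher information produces at least half as much entropy as the corresponding Gaussian noise. Its proof is in the tradition of the entropy jump inequalities of Ball, Barthe, and Naor \cite{BBN}.

\begin{lemma}\label{noise}
If $V,Z$ are independent and regular and $J(Z)\le\tau^{-1}\Id$, then
\[
h(V+\sqrt\tau G)-h(V)\le2\big(h(V+Z)-h(V)\big).
\]
\end{lemma}
\begin{proof}
Let $\xi,\zeta,\phi$ be the scores of $V,Z,V+Z$, and put $g(x)=\E\,\phi(x+Z)$. Integration by parts and $\E\,\zeta(Z)=0$ give, for each coordinate $i$,
\[
\nabla g_i(x)=-\E\big[(\phi_i(x+Z)-g_i(x))\,\zeta(Z)\big].
\]
By Cauchy-Schwarz and the bound on $J(Z)$, we get $\tau|\nabla g_i(x)|^2\le\E(\phi_i(x+Z)-g_i(x))^2$. Since $g(V)=\E[\phi(V+Z)\mid V]$, it follows from (E4) that
\begin{equation}\label{n1}
\begin{split}
I(V)-I(V+Z)&=\E|\xi(V)-g(V)|^2+\E|\phi(V+Z)-g(V)|^2\\
&\ge\E|\xi(V)-g(V)|^2+\tau\sum_i\E|\nabla g_i(V)|^2.
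\end{split}
\end{equation}

Let $W=V+\sqrt\tau G$. Given $W$, the density of $V$ is a log-concave function times $e^{-|x-W|^2/(2\tau)}$. By the Brascamp-Lieb inequality \cite{BL}, it satisfies the Poincar\'e inequality with constant $\tau$. Therefore
\[
\E\big|g(V)-\E[g(V)\mid W]\big|^2\le\tau\sum_i\E|\nabla g_i(V)|^2.
\]
Conditional expectation is the best approximation in $L^2$ by a function of $W$. So (E4) and \eqref{n1} yield
\begin{equation}\label{n2}
\begin{split}
I(V)-I(W)&\le\E\big|\xi(V)-\E[g(V)\mid W]\big|^2\\
&\le2\,\E|\xi(V)-g(V)|^2+2\tau\sum_i\E|\nabla g_i(V)|^2\le2\big(I(V)-I(V+Z)\big).
\end{split}
\end{equation}

Now put $V_u=V+\sqrt uG'$. By (E1), both $h(V_u)$ and $h(V_u+Z)$ equal $\frac n2\log(2\pi eu)+o(1)$ as $u\to\infty$. Hence (E3) gives
\[
h(V+Z)-h(V)=\frac12\int_0^\infty\big(I(V_u)-I(V_u+Z)\big)\,du.
\]
The same identity holds with $\sqrt\tau G$ in place of $Z$. Applying \eqref{n2} to each $V_u$ and integrating proves the lemma.
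\end{proof}

The position in the next lemma comes from a variational problem, similar to the one that defines Bobkov's maximal Gaussian measure position \cite{Bob}.

\begin{lemma}\label{growth}
Let $X$ be uniform on a convex body $L$ of volume $1$ in $\R^n$. There is $T\in SL_n$ such that $h(TX+sG)\le C_0ns$ for all $s>0$.
\end{lemma}
\begin{proof}
For positive definite $\Sigma$, let
\[
\Psi(\Sigma)=\frac1{32}\log\det\Sigma-h(X+G_\Sigma).
\]
Let $\lambda_i$ be the eigenvalues of $\Sigma$ and $d$ the diameter of $L$. The density of $X+G_\Sigma$ at $y$ is $\mathbb P(G_\Sigma\in y-L)\le\prod_i\min(1,d/\sqrt{\lambda_i})$. Thus $h(X+G_\Sigma)\ge\sum_i\log^+(\sqrt{\lambda_i}/d)$, and $\Psi\to-\infty$ as soon as some eigenvalue tends to $0$ or $\infty$. So $\Psi$ has a maximizer $\Sigma$, and there $J(X+G_\Sigma)=\frac1{16}\Sigma^{-1}$ by (E3). Comparing with $\Sigma_0=\Cov X$, and using (E1) and \eqref{slicing}, we find
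\[
\frac1{32}\log\det\Sigma\ge\Psi(\Sigma)\ge\Psi(\Sigma_0)\ge-\frac n2\log(4\pi e)-\frac{15}{32}\log\det\Sigma_0\ge-Cn.
\]
Hence $\rho=(\det\Sigma)^{1/(2n)}\ge c$. Put $T=\rho\Sigma^{-1/2}\in SL_n$ and replace $L$ by $TL$. We may then assume that
\begin{equation}\label{crit}
J(X+\rho G)=\frac1{16\rho^2}\Id.
\end{equation}

Fix $\delta>0$. Let $V=X+\delta G'$ and $F(s)=h(V+sG)-h(V)$. By (E3) and (E4), $F(s)\le s^2I(V)/2$, and by (E1), $F(s)=O(\log s)$ as $s\to\infty$. Thus $M=\sup_{s>0}F(s)/s$ is finite.

Let $X'$ be an independent copy of $X$ and put $Z=\frac s\rho X'+sG$. By \eqref{crit}, $J(Z)=(4s)^{-2}\Id$. Lemma \ref{noise} and two applications of (E2) give
\begin{align*}
\tfrac12F(4s)&\le h\big(V+\tfrac s\rho X'+sG\big)-h(V)\\
&\le h\big(V+\tfrac s\rho X'\big)-h(V)+F(s)\\
&\le h\big(X+\tfrac s\rho X'\big)-h(X)+F(s).
\end{align*}
We have $h(X)=0$, and by convexity $X+\frac s\rho X'$ takes values in $(1+\frac s\rho)L$. Therefore
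\[
F(4s)\le\frac{2ns}{\rho}+2F(s).
\]
Dividing by $4s$ and taking the supremum, we get $M\le\frac n{2\rho}+\frac M2$, so $M\le n/\rho$. Consequently
\[
h(X+sG)\le h(V+sG)\le h(X+\delta G')+ns/\rho.
\]
As $\delta\to0$, the densities of $X+\delta G'$ are bounded by $1$, have uniformly Gaussian tails, and converge almost everywhere to the indicator of $L$. By dominated convergence $h(X+\delta G')\to0$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proj}]
Let $X$ be uniform on $L$. We may assume that Lemma \ref{growth} holds with $T=\Id$. Put $s=k/(C_0n)$ and $Y=X+sG$, so that $h(Y)\le k$. The function $u\mapsto I(X+\sqrt uG)$ is nonincreasing by (E4), and $h(X+\sqrt uG)\ge h(X)=0$. Hence (E3) gives $h(Y)\ge\frac12s^2I(Y)$, and so
\[
\beta:=(\det J(Y))^{1/n}\le\frac{I(Y)}n\le\frac{2k}{ns^2}=2C_0^2\,\frac nk.
\]
Let $T=\beta^{-1/2}J(Y)^{1/2}\in SL_n$. Then $J(TY)=\beta\,\Id$ and $h(TY)=h(Y)\le k$.

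Fix $H\in G_{n,n-k}$, and write $Y_1=P_HTY$ and $Y_2=P_{H^\perp}TY$. The score of the conditional law of $Y_2$ given $Y_1$ is the $H^\perp$-component of the score of $TY$. So these conditional laws have average Fisher information $k\beta$. By (E5) and Jensen's inequality, $h(Y_2\mid Y_1)\ge\frac k2\log(2\pi e/\beta)$. Therefore
\[
h(P_HTX)\le h(Y_1)=h(TY)-h(Y_2\mid Y_1)\le k+\frac k2\log\frac{\beta}{2\pi e}.
\]
By Lemma \ref{berwald}, $|TL|H|\le(4e)^k(\beta/2\pi e)^{k/2}\le\big(C\sqrt{n/k}\big)^k$.
\end{proof}

\section{Sections Bounded by Projections}

\begin{proof}[Proof of Theorem \ref{main}]
$(a)$ Apply Lemma \ref{iso}(i) to $|K|^{-1/n}K$ and Proposition \ref{proj} to $|L|^{-1/n}L$. Lemma \ref{compare} then gives
\[
|K|^{m/n}\le\big(C\sqrt{n/k}\big)^k|L|^{m/n},
\]
where we may take $C\ge1$. Raise this to the power $n/m=1+k/m$. Since $k/m\le\min(1,2k/n)$, we have $(C\sqrt{n/k})^{k/m}\le C(n/k)^{k/n}\le Ce^{1/e}$. The first assertion follows.

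For the bound in terms of the radii, we begin as in \cite[Proposition 3.1]{H1}. Polar coordinates, \eqref{hyp}, and Kubota's formula give
\begin{align*}
|K|\le\frac{R^k}n\int_{S^{n-1}}\rho_K^m(\theta)\,d\theta
&=\frac{R^k\omega_n}{\omega_m}\int_{G_{n,m}}|K\cap H|\,d\nu_{n,m}(H)\\
&\le\frac{R^k\omega_n}{\omega_m}\int_{G_{n,m}}|L|H|\,d\nu_{n,m}(H)=R^k\,V(L[m],B_2^n[k]).
\end{align*}
As $B_2^n\subseteq r^{-1}L$, the mixed volume on the right is at most $r^{-k}|L|$.

$(b)$ Translating $L$ does not change the volumes of its projections, so we may assume that $L$ is centered. Apply Lemma \ref{iso}(iii) to $|K|^{-1/n}K$ and Lemma \ref{iso}(ii) to $|L|^{-1/n}L$. By Lemma \ref{compare}, $c^m|K|^{m/n}\le(Cn/m)^m|L|^{m/n}$, as required.

$(c)$ We estimate both volumes by products of successive radii, in the spirit of Betke and Henk \cite{BH}. Define subspaces $V_j$ and $W_j$ of dimension $j$ by downward induction, starting from $V_n=W_n=\R^n$. A zero-dimensional set has volume $1$.

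Let $r_j$ be the inradius of $K\cap V_j$ in $V_j$. By symmetry, there is a unit vector $u\in V_j$ with $|\langle x,u\rangle|\le r_j$ on $K\cap V_j$. Put $V_{j-1}=V_j\cap u^\perp$. By Brunn's theorem the central section is the largest among parallel ones, so $|K\cap V_j|\le2r_j|K\cap V_{j-1}|$.

Let $R_j$ be the circumradius of $L|W_j$. Choose a unit vector $v$ with $\pm R_jv\in L|W_j$, and put $W_{j-1}=W_j\cap v^\perp$. The Steiner symmetral of $L|W_j$ in the direction $v$ contains the double cone with base $L|W_{j-1}$ and apexes $\pm R_jv$. So $|L|W_j|\ge\frac{2R_j}j|L|W_{j-1}|$. Altogether,
\[
|K|\le2^n\prod_{j=1}^nr_j,\qquad|L|\ge\frac{2^n}{n!}\prod_{j=1}^nR_j.
\]
For each $j$, the subspaces $V_j$ and $W_{n+1-j}$ share a line $\ell$. By \eqref{hyp},
\[
2r_j\le|K\cap\ell|\le|L|\ell|\le2R_{n+1-j}.
\]
Multiplying over $j$ yields $|K|\le n!\,|L|$.
\end{proof}

\section{Sharpness of the Estimates}

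\subsection{Small Codimension}
Ball \cite{BallShadows} constructed a polytope whose hyperplane projections are all large by maximizing volume over intersections of slabs with well-spread normals. We use a smoothed version of this idea. The smoothing parameter $\sigma$ controls the inradius.

\begin{proposition}\label{example}
For $0<\sigma\le1$ there is an origin-symmetric convex body $L$ in $\R^n$ such that $c\le|L|^{1/n}\le C$, $L\supseteq\sqrt{n\sigma/8}\,B_2^n$, and
\[
|L|H|\ge(c_1/\sqrt\sigma)^k|L|\qquad\text{for all }1\le k\le\min(n\sigma,n-1)\text{ and }H\in G_{n,n-k}.
\]
\end{proposition}
\begin{proof}
By Kashin's theorem \cite{Kas}, there are orthonormal bases $u_1,\dots,u_n$ and $u_{n+1},\dots,u_{2n}$ of $\R^n$ with
\begin{equation}\label{kashin}
\sum_{i=1}^{2n}|\langle x,u_i\rangle|\ge c_0\sqrt n\,|x|\qquad\text{for all }x\in\R^n.
\end{equation}
For $b\in\R^{2n}$, let
\[
\psi_b(x)=\frac1{2n}\sum_{i=1}^{2n}e^{-b_i/\sigma}\cosh\frac{\langle x,u_i\rangle}\sigma,\qquad
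D_b=\{\psi_b\le1\},\qquad
\Phi(b)=\log|D_b|-\sum_{i=1}^{2n}b_i.
\]
The function $\psi_b$ is even and strictly convex, and $|D_b|$ is continuous in $b$.

\emph{Step 1: a maximizer of $\Phi$.} If every $b_i=1$, then $D_b$ contains $\{x:\max_i|\langle x,u_i\rangle|\le1\}$. This set is a copy of an $n$-dimensional central section of $[-1,1]^{2n}$, dilated by $1/\sqrt2$. Such sections have volume at least $2^n$ by Vaaler's theorem \cite{Vaa}. Hence $\sup\Phi\ge-2n$.

Now suppose that $\Phi(b)\ge-2n$, and put $s=\frac1n\sum_ib_i$. For $x\in D_b$, Jensen's inequality and $\cosh y\ge\frac12e^{|y|}$ give
\[
\sum_{i=1}^{2n}|\langle x,u_i\rangle|\le ns+2n\sigma\log2\le n(s+2).
\]
Thus $s>-2$, and $D_b$ lies in a cross-polytope of volume $(2n(s+2))^n/n!$. It follows that
\[
e^{s-2}\le|D_b|^{1/n}\le2e(s+2).
\]
This forces $s\le6$, and so $e^{-4}\le|D_b|^{1/n}\le16e$. Moreover, $\psi_b(0)\le1$ gives $b_i\ge-\sigma\log(2n)$ for all $i$. The set $\{\Phi\ge-2n\}$ is therefore compact, and $\Phi$ attains its maximum at some $b$. Write $D=D_b$ and $\psi=\psi_b$. Maximality means that
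\begin{equation}\label{max}
|D_{b+a}|\le|D|\exp\Big(\sum_ia_i\Big)\qquad\text{for all }a\in\R^{2n}.
\end{equation}

\emph{Step 2: the projections of $D$.} Suppose that $x+v$ and $x-v$ both lie in $D$. The identity $\cosh(y+z)+\cosh(y-z)=2\cosh y\cosh z$ shows that $x\in D_{b+a}$, where $a_i=-\sigma\log\cosh(\langle v,u_i\rangle/\sigma)$. By \eqref{max},
\[
|D\cap(D+2v)|\le|D|e^{-Q(v)},\qquad Q(v)=\sigma\sum_{i=1}^{2n}\log\cosh\frac{\langle v,u_i\rangle}\sigma.
\]
The function $\log\cosh y$ is even, convex, and at least $\frac25\min(y^2,|y|)$. So Jensen's inequality and \eqref{kashin} give, for $k\le n\sigma$,
\[
Q(v)\ge2n\sigma\log\cosh\frac{c_0|v|}{2\sigma\sqrt n}\ge c\min\left(\frac{|v|^2}\sigma,\sqrt n|v|\right)\ge c\left(\sqrt{\frac k\sigma}\,|v|-k\right).
\]
For $H\in G_{n,n-k}$, Fubini's theorem now yields
\begin{align*}
\int_H|D\cap(y+H^\perp)|^2\,dy&=2^k\int_{H^\perp}|D\cap(D+2v)|\,dv\\
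&\le2^ke^{ck}\,k!\,\omega_k\big(c\sqrt{k/\sigma}\big)^{-k}|D|\le(C\sqrt\sigma)^k|D|.
\end{align*}
By Cauchy-Schwarz, the left side is at least $|D|^2$ divided by the volume of $D|H$. Hence
\begin{equation}\label{shadow}
|D|H|\ge(C\sqrt\sigma)^{-k}|D|.
\end{equation}

\emph{Step 3: the surface area of $D$.} For real $\lambda$, the set $\{\psi\le e^\lambda\}$ is $D_{b+a}$ with every $a_i=\sigma\lambda$. By \eqref{max} its volume is at most $e^{2n\sigma\lambda}|D|$, with equality at $\lambda=0$. Since $\nabla\psi\neq0$ on $\partial D$, we may differentiate at $\lambda=0$ to get $\int_{\partial D}|\nabla\psi|^{-1}=2n\sigma|D|$. On the other hand, $\Delta\psi=\sigma^{-2}\psi$, so the divergence theorem gives
\[
\int_{\partial D}|\nabla\psi|=\int_D\Delta\psi\le\sigma^{-2}|D|.
\]
By Cauchy-Schwarz, $|\partial D|\le\sqrt{2n/\sigma}\,|D|=\frac n{2r}|D|$, where $r=\sqrt{n\sigma/8}$.

\emph{Step 4: enlarging the inradius.} By the Brunn-Minkowski inequality, $\lambda\mapsto|D+\lambda rB_2^n|^{1/n}$ is concave. Step 3 bounds its derivative at $0$, and we obtain $|D+\lambda rB_2^n|\le(1+\lambda/2)^n|D|$ for all $\lambda\ge0$. Let $L=\conv(D\cup rB_2^n)$. Then
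\[
L\subseteq\bigcup_{i=0}^{n-1}\left[\Big(1-\frac in\Big)D+\frac{i+1}n\,rB_2^n\right],
\]
and therefore
\[
|L|\le\sum_{i=0}^{n-1}\Big(1-\frac{i-1}{2n}\Big)^n|D|\le\sum_{i\ge0}e^{-(i-1)/2}|D|\le5|D|.
\]
Since $L\supseteq D$, the proposition follows from Step 1 and \eqref{shadow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}a]
Let $k/n\le\sigma\le1$, and take $L$ and $r=\sqrt{n\sigma/8}$ from Proposition \ref{example}. Define $R$ by
\[
\omega_mR^m=(c_1/\sqrt\sigma)^k|L|.
\]
Then $K=RB_2^n$ and $L$ satisfy \eqref{hyp}. Since $n/2\le m\le n$ and $1\le\sigma^{-k/(2m)}\le(n/k)^{k/n}\le e^{1/e}$, we have $R\asymp\sqrt n$. In particular, $R/r\le C_2/\sqrt\sigma$ for some $C_2\ge1$. Also $\omega_j/\omega_{j-1}\ge j^{-1/2}$ for all $j$, so
\[
\frac{|K|}{|L|}=\frac{\omega_n}{\omega_m}\left(\frac{c_1R}{\sqrt\sigma}\right)^k\ge\left(\frac{c_1R}{\sqrt{n\sigma}}\right)^k\ge\left(\frac c{\sqrt\sigma}\right)^k.
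\]
If $t\ge C_2$, choose $\sigma=\max(k/n,C_2^2/t^2)$. If $t<C_2$, take $K=L=B_2^n$ instead.
\end{proof}

\subsection{Small Dimension}
Here the examples are a box and a cross-polytope with the same, very unequal, axes.

\begin{proof}[Proof of Theorem \ref{sharp}b]
Fix $M>1$, let $t_i=M^{2^i}$, and put
\[
K=\prod_{i=1}^n[-t_i,t_i],\qquad L_0=\conv\{\pm t_ie_i:1\le i\le n\}.
\]
Then $|K|=n!\,|L_0|$. For each $m$-element set $E\subset\{1,\dots,n\}$, write $t_E=\prod_{i\in E}t_i$. These numbers are distinct integer powers of $M$.

Given $H\in G_{n,m}$, let $p_E\ge0$ be the Jacobian of the orthogonal projection from $H$ to the coordinate subspace $\R^E$. It is also the Jacobian of $P_H:\R^E\to H$, and $\sum_Ep_E^2=1$ by the Cauchy-Binet formula. Projecting $K\cap H$ into $K|\R^E$, and $L_0\cap\R^E$ into $L_0|H$, we obtain
\[
p_E\,|K\cap H|\le2^mt_E,\qquad p_E\,\frac{2^mt_E}{m!}\le|L_0|H|.
\]
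Set $\alpha=2^{-m}|K\cap H|$, $\beta=2^{-m}m!\,|L_0|H|$, and $s_E=t_E/\sqrt{\alpha\beta}$. The two inequalities say that
\[
p_E^2\le\frac\beta\alpha\min(s_E^2,s_E^{-2}).
\]
The $s_E$ are distinct terms of a progression $(sM^j)_{j\in\mathbb Z}$ with $1\le s\le M$. Summing over $E$,
\[
\frac\alpha\beta\le\sum_{j\ge0}s^{-2}M^{-2j}+\sum_{j\ge1}s^2M^{-2j}=\frac{s^{-2}+s^2M^{-2}}{1-M^{-2}}\le\frac{M^2+1}{M^2-1}=:\gamma.
\]
Thus $|K\cap H|\le\gamma\,m!\,|L_0|H|$ for every $H$, so $K$ and $L=(\gamma\,m!)^{1/m}L_0$ satisfy \eqref{hyp}. Their volume ratio is $n!/(\gamma\,m!)^{n/m}$, and $\gamma\to1$ as $M\to\infty$. The last inequality of the theorem follows from $n!\ge(n/e)^n$ and $m!\le m^m$.
\end{proof}

\section{Estimates for Log-concave Measures}

\begin{proof}[Proof of Theorem \ref{measure}]
Let $g$ be the density. We may assume that it is not identically zero, so that $g(0)=\norm g_\infty>0$. By \cite[Lemma 3.3]{Liv}, $\mu_1(tL,[-\theta,\theta])$ is the integral of $|\langle\nu,\theta\rangle|g$ over $\partial(tL)$, where $\nu$ is the outer unit normal. Put $w(x)=\nabla\norm x_L$. The coarea formula and Cauchy-Schwarz give
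\begin{equation}\label{Pmu}
P_{\mu,L}(\theta)=\frac n2\int_L|\langle w,\theta\rangle|\,d\mu\le\frac n2\,\mu(L)\,\langle A\theta,\theta\rangle^{1/2},\qquad A=\frac1{\mu(L)}\int_Lw\otimes w\,d\mu.
\end{equation}
The operator $A$ is positive definite because $g>0$ near the origin.

By Ball's volume ratio theorem (see \cite{AGM}), there is $T\in SL_n$ with $TL\supseteq\frac12|L|^{1/n}B_2^n$. As $w\in L^\circ$ almost everywhere, we have $|T^{-t}w|\le2|L|^{-1/n}$. Since also $\mu(L)\le g(0)|L|$,
\begin{equation}\label{detA}
(\det A)^{1/n}\le\frac1n\tr(T^{-t}AT^{-1})\le\frac4n|L|^{-2/n}\le\frac4n\left(\frac{g(0)}{\mu(L)}\right)^{2/n}.
\end{equation}

Let $B$ be the covariance matrix of the normalized restriction of $\mu$ to $K$. Apply \eqref{slicing} to this measure and \eqref{center} to its one-dimensional marginals. This gives
\begin{equation}\label{detB}
(\det B)^{1/n}\le C\left(\frac{\mu(K)}{g(0)}\right)^{2/n},\qquad
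\mu_{n-1}(K\cap\theta^\perp)\ge\frac{\mu(K)}{\sqrt{2\pi e\langle B\theta,\theta\rangle}}.
\end{equation}
By Lemma \ref{ell}, there is a unit vector $\theta$ with $\langle A\theta,\theta\rangle\langle B\theta,\theta\rangle\le(\det A\det B)^{1/n}$. For this $\theta$, the hypothesis and \eqref{Pmu}--\eqref{detB} imply
\[
\frac{\mu(K)}{\mu(L)}\le Cn\,(\det A\det B)^{1/(2n)}\le C'\sqrt n\left(\frac{\mu(K)}{\mu(L)}\right)^{1/n}.
\]
Hence $\mu(K)/\mu(L)\le(C'\sqrt n)^{n/(n-1)}\le C''\sqrt n$.
\end{proof}

\begin{remark}\label{nolc}
Let $L=B_2^n$ and $K=RB_2^n$, and let $\mu$ have a radial density. By the identity in \eqref{Pmu} and polar coordinates, the hypothesis of Theorem \ref{measure} becomes
\[
\int_K|x|^{-1}\,d\mu\le\frac n{n-1}\,\mu(L).
\]
For large $R$ this holds if $\mu$ has mass $1$ in the shell $1-\frac1{2n}\le|x|\le1$, mass $R/(4n)$ in the shell $R/2\le|x|\le R$, and no other mass. So for general even densities $\mu(K)/\mu(L)$ is unbounded in each fixed dimension.
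\end{remark}

\section{Appendix}
It remains to prove the two lemmas of Section 2.3.

\begin{proof}[Proof of Lemma \ref{iso}]
Let $X$ be uniform on $K$. Choose $T_1\in SL_n$ so that $\Cov(T_1X)$ is a multiple of the identity. By \eqref{slicing}, this multiple is at most an absolute constant. The density of $P_{H^\perp}T_1X$ at the origin is $|T_1K\cap H|$, so (i) follows from \eqref{center}.

The same argument gives $|T_1K\cap H^\perp|\ge c^m$. The Rogers-Shephard inequality \cite{RS} states that
\[
|T_1K|H|\cdot|T_1K\cap H^\perp|\le\binom nm|K|.
\]
Since $\binom nm\le(en/m)^m$, this proves (ii).

For (iii), let $D=K\cap(-K)$. Milman and Pajor \cite{MP00} showed that $|D|\ge2^{-n}$ because $K$ is centered. The Blaschke-Santal\'o inequality then gives $|D^\circ|^{1/n}\le2\omega_n^{2/n}\le C/n$. Applying (ii) to a dilate of $D^\circ$, we find $S\in SL_n$ with $|SD^\circ|H|\le(C/m)^m$ for all $H\in G_{n,m}$. Put $T_2=S^{-t}$. Then $SD^\circ|H$ is the polar in $H$ of the origin-symmetric body $T_2D\cap H$. By the Bourgain-Milman inequality \cite{BM}, the product of their volumes is at least $(c/m)^m$. Hence $|T_2K\cap H|\ge|T_2D\cap H|\ge(c/C)^m$.
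\end{proof}

\begin{proof}[Proof of Lemma \ref{berwald}]
Let $f$ be the density of $P_HX$ on $D=L|H$. By Brunn's theorem, $g=f^{1/k}$ is concave on $D$. Berwald's inequality \cite{Ber} says that
\[
p\longmapsto\left(\binom{m+p}m\frac1{|D|}\int_Dg^p\right)^{1/p}
\]
is nonincreasing for $p>0$. Comparing $p=k$ with $p=2k$ and using $\int f=1$, we get
\[
|D|\int f^2\le\binom{m+k}m^2\binom{m+2k}m^{-1}=\binom{2k}k\frac{(m+k)!^2}{m!\,(m+2k)!}\le4^k.
\]
Finally, $h(P_HX)\ge-\log\int f^2$ by Jensen's inequality.
\end{proof}

\end{document}
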